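\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PTS}{\textsf{PTS}}
\newcommand{\CoC}{\textsf{CoC}}
\newcommand{\ECC}{\textsf{ECC}}
\newcommand{\LJT}{\textsf{LJT}}
\newcommand{\FV}{\textsf{FV}}
\newcommand{\Dom}{\textsf{Dom}}
\newcommand{\wf}{\ \textsf{wf}}
\newcommand{\Bool}{\textsf{Bool}}
\newcommand{\Nat}{\textsf{Nat}}
\newcommand{\true}{\textsf{true}}
\newcommand{\false}{\textsf{false}}
\newcommand{\Id}{\textsf{Id}}
\newcommand{\Ax}{\textsf{Ax}}
\newcommand{\Prop}{\textsf{Prop}}
\newcommand{\reds}{\longrightarrow^{*}_{\beta}}
\newcommand{\sub}[2]{\{#1/#2\}}
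\newcommand{\ty}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\title{No Encoding Has Induction:\\ A Proof-Search Theorem for Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data can be encoded in a Pure Type System (\PTS), but the usual encodings come without induction principles. That no encoding does better was known for the second-order system $\lambda P2$. We prove it for every normalising \PTS, including the Calculus of Constructions, with $\beta$- or $\beta\eta$-conversion.
We also determine what can be proved about encoded data. A universally quantified Leibniz equation over inhabited closed types is provable only if its sides are convertible. In a system containing $\lambda P$, a formula of minimal predicate logic about such types is provable exactly when it is provable in first-order logic modulo conversion. No encoding of streams has a coinduction principle, and some quotients have no encoding.
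Without assuming normalisation, we show that no \PTS, not even the one with a type of all types, has a dependent eliminator for Booleans, natural numbers or equality, or a strong sum, with the usual computation rules. This holds under arbitrary axioms.
Finally, in the Calculus of Constructions, induction remains underivable for all encodings with a test for zero when extensionality and uniqueness of identity proofs are assumed.
The main tool is an observation on focused proof-search: a provable hypothesis need not be selected as head variable, even if the goal depends on it.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\emph{Pure Type Systems}~\cite{Bar92} have a single type constructor, the dependent product. In the impredicative ones, such as the Calculus of Constructions (\CoC), this is enough to encode natural numbers, lists and trees, and to program with them~\cite{BB85}. It does not seem to be enough to reason about them. The induction principle for Church's numerals is not derivable~\cite{Coq90,Str92}, and proof assistants therefore take inductive types as primitive~\cite{CP90}.

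Lengrand, Dyckhoff and McKinna~\cite{LDM11} recast every \PTS\ as a focused sequent calculus in the style of Herbelin~\cite{Her94}. In their calculus, an atomic goal is proved by selecting a hypothesis and building a list of arguments for it. Among the features that they leave for future extensions are inductive types and $\eta$-conversion. We ask whether the first extension is necessary. Could a better encoding, a larger \PTS, or the addition of $\eta$ make inductive types definable?

The strongest negative answers so far concern $\lambda P2$, the second-order fragment of \CoC. Geuvers~\cite{Geu01} showed, by constructing a model, that no encoding of the natural numbers in $\lambda P2$ has a derivable induction principle. He recently asked the same question for coinductive and quotient types~\cite{Geu26}, and gave partial answers: the usual encoding of streams has no coinduction principle, and there are no parametric quotients. On the positive side, induction becomes derivable in extensions of the syntax. Stump~\cite{Stu18,FBS18} uses implicit products, dependent intersections and an untyped equality. Awodey, Frey and Speight~\cite{AFS18} use strong sums and an extensional identity type. Geuvers~\cite{Geu26} also asks which of these last ingredients are needed.

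We answer the question for all \PTS s at once, by looking at proof-search. Suppose that a proof of an atomic goal begins by selecting the hypothesis $x:A$ and applying it to a list $l$. If $A$ has a proof $t$ that does not depend on $x$, then $t$ applied to $l$ proves the same goal. The point is to replace only this one occurrence of $x$. The goal and the list may mention $x$, and they are left alone, so that the typing is undisturbed. If we keep doing this while reducing at the head, we trace the computation that would take place with $t$ in place of $x$. When that computation ends, we hold a proof of the \emph{original} goal which begins with some other hypothesis. We call this \emph{head replacement}. It has the following consequences, for both $\beta$- and $\beta\eta$-conversion.

\begin{enumerate}
\item In any \PTS\ and any environment, dependent eliminators and strong sums with their computation rules do not exist (Corollary~\ref{cor:noelim}). This includes the system with $\star:\star$, in which every type is inhabited.
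\item In a normalising \PTS, provable equations between open terms are conversions (Theorem~\ref{th:reflection}), and no encoding has a derivable induction principle (Theorem~\ref{th:induction}).
\item A normalising \PTS\ containing $\lambda P$ is conservative over minimal first-order logic modulo conversion, whatever inhabited types are chosen to encode the sorts of the logic (Theorem~\ref{th:fo}).
\end{enumerate}
Two further results answer questions of~\cite{Geu26}. No encoding of streams has coinduction, and a certain quotient has no encoding (Theorem~\ref{th:coind}). In \CoC, axioms for an extensional identity type do not suffice for induction (Theorem~\ref{th:ext}).

The following table places these results among the earlier ones.
\begin{center}\small
\begin{tabular}{|l|lll|}
\hline
& Systems & Principles excluded & Encodings\\\hline
\cite{Str92} & \CoC & induction, choice & the usual ones\\
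\cite{Geu01} & $\lambda P2$ & induction & all\\
\cite{Geu26} & $\lambda P2$ & coinduction; quotients & the usual one; parametric ones\\
This paper & normalising \PTS s & induction, strong sums & all\\
& those containing $\lambda P2$ & coinduction, quotients & all\\
& all \PTS s & computing dependent eliminators & all\\\hline
\end{tabular}
\end{center}

Some ingredients are not new. That a \emph{closed} proof of a Leibniz equation forces convertibility is a standard consequence of normalisation (see e.g.~\cite{Luo94}), and Section~\ref{sec:coind} needs only this case. For uninterpreted sorts, the completeness of the embedding of minimal predicate logic into $\lambda P$ is due to Berardi, and to Barendsen and Geuvers (see~\cite{Geu93}). Our sorts are interpreted by arbitrary inhabited types, whose elements may themselves be used as proofs. Section~\ref{sec:ext} uses a translation that equips every type with an operation, a technique that we take from Boulier, P\'edrot and Tabareau~\cite{BPT17,PT17}.

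Section~\ref{sec:syntax} fixes the syntax and recalls the meta-theory that we use. Section~\ref{sec:head} proves head replacement and draws the consequences that hold in every \PTS. Section~\ref{sec:norm} treats equations and induction in normalising systems, and Section~\ref{sec:fo} treats first-order logic. Section~\ref{sec:coind} deals with coinduction and quotients, and Section~\ref{sec:ext} with extensionality. Section~\ref{sec:example} gives an example. We conclude with the limits of the method.

\section{Syntax and typing}\label{sec:syntax}

A \PTS\ is given by a set $\mathcal S$ of sorts and by sets $\mathcal A\subseteq\mathcal S^2$ and $\mathcal R\subseteq\mathcal S^3$. Its terms are
\[
M,N,A,B ::= x \mid s \mid \Pi x^A.B \mid \lambda x^A.M \mid M\,N .
\]
If $l$ is a list $N_1,\ldots,N_n$ of terms, then $M\,l$ stands for $M\,N_1\ldots N_n$. An \emph{atom} is a term $x\,l$, and $x$ is its \emph{head}. \emph{Weak head reduction} is the deterministic relation that takes $(\lambda x^A.M)\,N\,l$ to $M\sub Nx\,l$.

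Throughout, $\equiv$ is either $\beta$-conversion or $\beta\eta$-conversion of terms. The choice is part of the specification of the system. The typing rules are in Fig.~\ref{fig:pts}.

\begin{figure}[ht]
\[
\begin{array}{|c|}
\hline\\[-6pt]
\dfrac{}{\emptyset\wf}\qquad
\dfrac{\Gamma\vdash A:s\quad x\notin\Dom(\Gamma)}{\Gamma,x:A\wf}\qquad
\dfrac{\Gamma\wf\quad (x:A)\in\Gamma}{\Gamma\vdash x:A}\qquad
\dfrac{\Gamma\wf\quad (s,s')\in\mathcal A}{\Gamma\vdash s:s'}\\[14pt]
\dfrac{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\Pi x^A.B:s_3}\qquad
\dfrac{\Gamma\vdash\Pi x^A.B:s\quad\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x^A.M:\Pi x^A.B}\\[14pt]
\dfrac{\Gamma\vdash M:\Pi x^A.B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B\sub Nx}\qquad
\dfrac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A\equiv B}{\Gamma\vdash M:B}\\[12pt]
\hline
\end{array}
\]
\caption{Typing rules}\label{fig:pts}
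\end{figure}

The system is \emph{normalising} if every typable term has a $\beta$-normal form. Examples are the systems of the $\lambda$-cube, with either conversion~\cite{Bar92,GW94}, and \CoC\ with a hierarchy of universes and $\beta$-conversion~\cite{Luo94}. The system \emph{contains $\lambda P$} if it has sorts with $(\star,\Box)\in\mathcal A$ and the rules $(\star,\star,\star)$ and $(\star,\Box,\Box)$. It \emph{contains $\lambda P2$} if it also has $(\Box,\star,\star)$. We never assume that $\mathcal A$ or $\mathcal R$ is functional.

The next proposition is proved in~\cite{Bar92} for $\beta$, and in~\cite{Geu92,Geu93} for $\beta\eta$.

\begin{prop}\label{prop:meta}
In every \PTS:
\begin{enumerate}
\item \emph{(Thinning)} Typing is preserved when the environment is enlarged to a well-formed one.
\item \emph{(Substitution)} If $\Gamma\vdash M:A$, $\Gamma'\wf$, and $\Gamma'\vdash\theta x:\theta B$ for all $(x:B)\in\Gamma$, then $\Gamma'\vdash\theta M:\theta A$.
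\item \emph{(Correctness of types)} If $\Gamma\vdash M:A$, then $A$ is a sort or has a sort as a type.
\item \emph{(Generation)} Let $\Gamma\vdash M:C$.
If $M$ is a variable, then $C$ is convertible to its declared type.
If $M$ is a sort or a product, then $C$ is convertible to a sort, and the domain of a product has a sort as a type.
If $M$ is an abstraction, then $C$ is convertible to a product.
If $M=M'\,N$, then $\Gamma\vdash M':\Pi x^A.B$ and $\Gamma\vdash N:A$ for some $A,B$ with $C\equiv B\sub Nx$.
\item \emph{(Subject reduction)} $\beta$-reduction is confluent and preserves typing.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:conv}\hfill
\begin{enumerate}
\item Let each of $M,N$ be a sort, a product or an atom, and let $M\equiv N$. Then they are the same sort, or products with convertible domains and codomains, or atoms with the same head and with argument lists that have the same length and are pointwise convertible.
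\item If $x\notin\FV(M)$, then $x\not\equiv M$.
\item If $M$ has a $\beta$-normal form, or is convertible to an atom, then weak head reduction of $M$ terminates.
\item The relation $\equiv$ is decidable on terms that have a $\beta$-normal form.
\end{enumerate}
\end{prop}
\begin{proof}
For $\beta$ these follow from confluence and standardisation. For $\beta\eta$, let $|M|$ be $M$ with the domains of its abstractions erased. The term $\lambda x^A.(\lambda x^B.M)\,x$ reduces both to $\lambda x^A.M$ and to $\lambda x^B.M$. Hence $M\equiv N$ if and only if $|M|$ and $|N|$ are $\beta\eta$-convertible. On erased terms $\beta\eta$-reduction is confluent, which gives (1), (2) and (4). For (3), an untyped term that is $\beta\eta$-convertible to a head normal form has a terminating head reduction~\cite[\S8.3, \S15.1]{Bar84}; here sorts and $\Pi$ are treated as constants. Weak head steps of $M$ are head steps of $|M|$.
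\end{proof}

\begin{defi}[Rigid types]
A type is \emph{rigid} if it has the form $\Pi z_1^{B_1}\ldots\Pi z_k^{B_k}.R$, where $k\geq0$ and $R$ is a sort or an atom whose head is none of $z_1,\ldots,z_k$. If $R$ has head $P$, the type \emph{ends in} $P$. An environment is rigid if all its types are.
\end{defi}

The empty environment is rigid, and so are declarations of type variables, predicate variables, first-order function symbols and Horn clauses. The types $\Pi X^\star.X$ and $\Pi X^\star.X\to(X\to X)\to X$ are not rigid.

For a list $N_1,\ldots,N_k$ we write $\theta_i$ for the substitution $\{N_1/z_1,\ldots,N_i/z_i\}$.

\begin{lem}[Argument lists]\label{lem:spine}
Let $y$ be declared in $\Gamma$ with the rigid type $\Pi z_1^{B_1}\ldots\Pi z_k^{B_k}.R$, and let $\Gamma\vdash y\,N_1\ldots N_n:C$ with $C$ an atom. Then $n=k$, $\Gamma\vdash N_i:\theta_{i-1}B_i$ for all $i$, and $C\equiv\theta_kR$.
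\end{lem}
\begin{proof}
For $i\leq\min(n,k)$ let $T_i=\theta_i(\Pi z_{i+1}^{B_{i+1}}\ldots\Pi z_k^{B_k}.R)$. We show by induction that $y\,N_1\ldots N_i$ has type $T_i$, and that all its types are convertible to $T_i$. For $i=0$ this is generation.

Let $C'$ be a type of $y\,N_1\ldots N_{i+1}$. Generation gives a type $\Pi z^D.E$ of $y\,N_1\ldots N_i$ with $\Gamma\vdash N_{i+1}:D$ and $C'\equiv E\sub{N_{i+1}}z$. Since $\Pi z^D.E\equiv T_i$, we get $D\equiv\theta_iB_{i+1}$ and $C'\equiv T_{i+1}$. The product $T_i$ is typable, so its domain has a sort as a type. Hence $\Gamma\vdash N_{i+1}:\theta_iB_{i+1}$ by conversion, and the application has type $T_{i+1}$.

If $n<k$, the atom $C$ is convertible to the product $T_n$. If $n>k$, the sort or atom $T_k$ is convertible to a product. Both contradict Proposition~\ref{prop:conv}(1).
\end{proof}

\section{Head replacement}\label{sec:head}

In this section the \PTS\ is arbitrary.

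\begin{defi}[Witnesses]
Let $\Gamma=\Gamma_0,\Gamma_1$ be well-formed. A \emph{witnessing substitution} for $\Gamma$ is a substitution $\sigma$, defined on some of the variables of $\Gamma_1$, such that $\Gamma_0\vdash\sigma x:A$ whenever $x\in\Dom(\sigma)$ and $(x:A)\in\Gamma$. The variables in $\Dom(\sigma)$ are called \emph{witnessed}.
\end{defi}

Thus neither the witnesses nor their types contain witnessed variables, although the other types of $\Gamma_1$ may. By substitution, if $M$ is typable in $\Gamma$ then $\sigma M$ is typable in some environment.

\begin{lem}\label{lem:select}
If $x$ is witnessed and $\Gamma\vdash x\,l:C$, then $\Gamma\vdash(\sigma x)\,l:C$.
\end{lem}
\begin{proof}
By induction on the derivation. Its last rule is the variable rule, the application rule or conversion. In the first case we use thinning. In the other two we apply the induction hypothesis to the first premiss and then the same rule.
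\end{proof}

Note that $\sigma$ is applied neither to $l$ nor to $C$. In the sequent calculus of~\cite{LDM11}, the lemma replaces an instance of the rule $\textsf{Select}_x$ by a cut against $\sigma x$, with the same derivation for the list.

\begin{thm}[Head replacement]\label{th:head}
Let $\sigma$ be a witnessing substitution for $\Gamma$, and let $\Gamma\vdash M:C$ with $C$ an atom. If weak head reduction of $\sigma M$ terminates, then there are a variable $y$ that is not witnessed and a list $l$ such that
\[
\Gamma\vdash y\,l:C\qquad\text{and}\qquad\sigma M\reds y\,(\sigma l).
\]
\end{thm}
\begin{proof}
Rewrite $M$ at the root by the two rules
\[
\text{(a)}\quad(\lambda z^A.N)\,N'\,l\leadsto N\sub{N'}z\,l
\qquad\qquad
\text{(b)}\quad x\,l\leadsto(\sigma x)\,l\quad\text{if $x$ is witnessed.}
\]
Both preserve the type $C$ in $\Gamma$, by subject reduction and Lemma~\ref{lem:select}. Under $\sigma$, a step (a) becomes a weak head step. A step (b) does not change the image under $\sigma$, because $\sigma x$ contains no witnessed variable. For the same reason a step (b) is never followed by another step (b). An infinite rewrite sequence from $M$ would therefore give an infinite weak head reduction from $\sigma M$.

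So we reach a term $h\,l$ to which neither rule applies, where $h$ is not an application. We have $\Gamma\vdash h\,l:C$ and $\sigma M\reds\sigma(h\,l)$. If $h$ is an abstraction, then $l$ is empty and $C$ is convertible to a product. If $h$ is a sort or a product, then either $l$ is empty and $C$ is convertible to a sort, or $l$ is not empty and a sort is convertible to a product. Proposition~\ref{prop:conv}(1) excludes all these cases. Hence $h$ is a variable, and it is not witnessed since (b) does not apply.
\end{proof}

The first consequence is that instantiating a variable can never be what makes a branch of a case analysis well-typed.

\begin{thm}\label{th:norefine}
Let $\Gamma_0\vdash t:A$ and $\Gamma=\Gamma_0,x:A,\Delta$. Suppose that $\Gamma\vdash M:C$ with $C$ an atom, and that $M\sub tx\equiv p$ for a variable $p$ with $(p:D)\in\Gamma$. Then $C\equiv D$.
\end{thm}
\begin{proof}
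Take $\sigma=\sub tx$. By Proposition~\ref{prop:conv}(3), Theorem~\ref{th:head} applies. It gives $\Gamma\vdash y\,l:C$ with $y\,(\sigma l)\equiv p$. So $y=p$ and $l$ is empty, and generation gives $C\equiv D$.
\end{proof}

\begin{cor}[No dependent elimination]\label{cor:noelim}
In no \PTS, and for no environment $\Gamma_0$, do any of the following exist.
\begin{enumerate}
\item \emph{(Data)} Terms $N,z,E$ with $\Gamma_0\vdash z:N$ and, for some $\Delta$,
\[
\Gamma_0,\ x:N,\ P:N\to s,\ p:P\,z,\ \Delta\ \vdash\ E:P\,x,
\qquad E\sub zx\equiv p .
\]
\item \emph{(Equality)} Terms $A,a,I,r,E$ with $\Gamma_0\vdash r:I\,a$ and
\[
\Gamma_0,\ x:I\,a,\ P:\Pi y^A.I\,y\to s,\ p:P\,a\,r\ \vdash\ E:P\,a\,x,
\qquad E\sub rx\equiv p .
\]
\item \emph{(Strong sums)} For variables $A:s_1$ and $B:A\to s_2$ of $\Gamma_0$, terms $S,t,F,G$ with
\[
\Gamma_0,a:A,b:B\,a\vdash t:S,\qquad
\Gamma_0,x:S\vdash F:A,\qquad
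\Gamma_0,x:S\vdash G:B\,F,\qquad G\sub tx\equiv b .
\]
\end{enumerate}
\end{cor}
\begin{proof}
In (1), Theorem~\ref{th:norefine} gives $P\,x\equiv P\,z$, so $x\equiv z$, although $x\notin\FV(z)$. In (2) it gives $x\equiv r$ in the same way. In (3) we apply it in the environment $\Gamma_0,a:A,b:B\,a,x:S$. It gives $B\,F\equiv B\,a$, so $F\equiv a$, although $a\notin\FV(F)$. Each conclusion contradicts Proposition~\ref{prop:conv}(2).
\end{proof}

In (1), $\Delta$ holds the cases for the other constructors, so the statement covers the unit type, Booleans, natural numbers and lists. In (2), $E$ is the eliminator $J$ used at equal endpoints. In (3), $t$ is the pair and $F,G$ are the projections. Since $\Gamma_0$ is arbitrary, no axioms can help, and neither can the inconsistency of the system.

\section{Equations and induction}\label{sec:norm}

In Sections~\ref{sec:norm} to~\ref{sec:coind} the \PTS\ is normalising. We can then drop the computation rules from our hypotheses.

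\begin{defi}[Tame environments]
An environment with a witnessing substitution is \emph{tame} if every variable that is not witnessed has a rigid type.
\end{defi}

The typical example is $x_1:A_1,\ldots,x_n:A_n$, where the $A_i$ are closed types with closed inhabitants, followed by any rigid declarations.

\begin{thm}[Resolution]\label{th:res}
Let $\Gamma$ be tame, with witnessing substitution $\sigma$, and let $\Gamma\vdash M:P\,\vec w$ with $P$ a variable. Then there are a declaration $p:\Pi z_1^{B_1}\ldots\Pi z_k^{B_k}.P\,\vec v$ of $\Gamma$, rigid and with $p$ not witnessed, and terms $N_1,\ldots,N_k$ such that
\[
\Gamma\vdash N_i:\theta_{i-1}B_i\ \ (1\leq i\leq k),\qquad
\theta_k\vec v\equiv\vec w,\qquad
\sigma M\reds p\,(\sigma N_1)\ldots(\sigma N_k).
\]
\end{thm}
\begin{proof}
The term $\sigma M$ is typable, so it has a normal form, and Theorem~\ref{th:head} applies. The variable that it produces is not witnessed, so its type is rigid. Apply Lemma~\ref{lem:spine} and Proposition~\ref{prop:conv}(1).
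\end{proof}

By confluence, the normal form of each $\sigma N_i$ is a proper sub-term of the normal form of $\sigma M$. This lets us iterate the theorem.

We write $u=v$ for the Leibniz equality $\Pi P^{B\to s}.P\,u\to P\,v$. In the next statement its quantifiers are moved into the environment, so that the statement also makes sense in systems that cannot form this product.

\begin{thm}[Reflection]\label{th:reflection}
Let $\Gamma$ be tame. If $\Gamma,P:B\to s,p:P\,u\vdash M:P\,v$ for some $M$, then $u\equiv v$.

In particular, if $A_1,\ldots,A_n$ are closed types with closed inhabitants, then a well-formed closed type $\Pi x_1^{A_1}\ldots\Pi x_n^{A_n}.\,u=v$ is inhabited if and only if $u\equiv v$. The provability of such equations is decidable.
\end{thm}
\begin{proof}
The extended environment is tame, and $p$ is its only variable whose type ends in $P$. So Theorem~\ref{th:res} gives $u\equiv v$. For the second statement, apply a given inhabitant to $x_1,\ldots,x_n,P,p$. Conversely, if $u\equiv v$ then $\lambda\vec x.\lambda P.\lambda p.p$ is an inhabitant. Decidability is Proposition~\ref{prop:conv}(4).
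\end{proof}

\begin{thm}[No induction]\label{th:induction}
Let $\Gamma_0$ be rigid, for instance empty, and let $\Gamma_0\vdash z:N$.
\begin{enumerate}
\item For every $S$ with $\Gamma_0\vdash S:N\to N$, the type $P\,x$ has no inhabitant in the environment
\[
\Gamma_0,\ x:N,\ P:N\to s,\ p_0:P\,z,\ p_1:\Pi y^N.P\,y\to P\,(S\,y).
\]
\item Let $\Delta$ consist of declarations $p_j:\Pi\vec y_j.P\,c_j$. If $P\,x$ has an inhabitant in $\Gamma_0,x:N,P:N\to s,\Delta$, then the variable $x$ is convertible to an instance of one of the terms $c_j$, obtained by substituting for $\vec y_j$.
\end{enumerate}
\end{thm}
\begin{proof}
Both environments are tame with $\sigma=\sub zx$, and the only types that end in $P$ are those of the $p_j$. Part (2) is thus an instance of Theorem~\ref{th:res}.

For (1) we show that if $M$ has type $P\,w$, then $w\equiv S^k\,z$ for some $k$. The proof is by induction on the size of the normal form of $\sigma M$. If Theorem~\ref{th:res} yields $p_0$, then $w\equiv z$. If it yields $p_1$, then $w\equiv S\,N_1$ and $N_2$ has type $P\,N_1$, and the induction hypothesis applies to $N_2$. Since $x$ is not free in $S^k\,z$, we cannot have $w=x$.
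\end{proof}

Part (1) assumes nothing about $N$, $z$ and $S$ beyond their types. It also puts no restriction on the sort of $N$ or on the sort $s$. Part (2) excludes induction for the unit type and for Booleans, where the $c_j$ are terms of $\Gamma_0$. For a general inductive type, it says that a derivable induction principle makes one constructor surjective up to conversion, as we may substitute any term for $x$. So no encoding with two disjoint constructors has one.

\begin{cor}\label{cor:nosum}
In a normalising \PTS, the terms of Corollary~\ref{cor:noelim}(2) do not exist for rigid $\Gamma_0$, even without the condition $E\sub rx\equiv p$. Those of Corollary~\ref{cor:noelim}(3) do not exist for $\Gamma_0=(A:s_1,B:A\to s_2)$, even without the condition $G\sub tx\equiv b$.
\end{cor}
\begin{proof}
Witness $x$ by $r$, respectively by $t$. The only variable whose type ends in $P$, respectively in $B$, is $p$, respectively $b$. Theorem~\ref{th:res} gives $x\equiv r$, respectively $F\equiv a$, and we conclude as before.
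\end{proof}

Dowek~\cite{Dow93} and the authors of~\cite{LDM11} treat unification as a special case of proof-search. For existential equations, the converse holds: proof-search can do no more than unify. Let $\exists y^B.\varphi$ stand for $\Pi X^\star.(\Pi y^B.\varphi\to X)\to X$.

\begin{cor}\label{cor:unif}
Suppose that the system contains $\lambda P2$. Let $\Gamma$ be tame, with $\Gamma\vdash B:\star$ and $\Gamma,y:B\vdash(u=v):\star$. Then $\exists y^B.\,u=v$ is inhabited in $\Gamma$ if and only if there is $N$ with $\Gamma\vdash N:B$ and $u\sub Ny\equiv v\sub Ny$.
\end{cor}
\begin{proof}
One direction is immediate. For the other, $X$ is inhabited in the tame environment $\Gamma'=\Gamma,X:\star,k:\Pi y^B.(u=v)\to X$. Theorem~\ref{th:res} gives $N$ of type $B$ and a proof of $u\sub Ny=v\sub Ny$ in $\Gamma'$. By Theorem~\ref{th:reflection} the two sides are convertible. To return to $\Gamma$, substitute $\Pi Y^\star.Y\to Y$ for $X$ and a constant function for $k$. This affects only $N$.
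\end{proof}

\section{Correspondence with first-order logic}\label{sec:fo}

Induction is one first-order formula among others, with $P$ as a predicate symbol. We now determine which first-order formulae about encoded data are provable. In this section the system is normalising and contains $\lambda P$.

Fix a rigid environment $\Gamma_0$ and a non-empty set of \emph{domains}. A domain is a term $A$ with $\Gamma_0\vdash A:\star$, given together with a term $t_A$ such that $\Gamma_0\vdash t_A:A$. Fix also a list $\Psi$ of declarations of \emph{predicate variables} $P:A_1\to\cdots\to A_k\to\star$, where the $A_i$ are domains and $k\geq0$.

\begin{defi}[Formulae]
The \emph{formulae over} an extension $\Gamma$ of $\Gamma_0,\Psi$ are:
\begin{itemize}
\item $P\,u_1\ldots u_k$, where $P$ is as above and $\Gamma\vdash u_i:A_i$;
\item $\varphi\to\psi$, where $\varphi$ and $\psi$ are formulae over $\Gamma$;
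\item $\Pi x^A.\varphi$, where $A$ is a domain and $\varphi$ is a formula over $\Gamma,x:A$.
\end{itemize}
A \emph{logical environment} is obtained from $\Gamma_0,\Psi$ by repeatedly declaring an \emph{individual} $x:A$, with $A$ a domain, or a \emph{hypothesis} $h:\varphi$, with $\varphi$ a formula over the preceding declarations. A formula is \emph{pure} if all the arguments $u_i$ of its atoms are typed using only $\Gamma_0$ and the individuals in scope.
\end{defi}

Every formula over $\Gamma$ is a rigid type of sort $\star$. Fig.~\ref{fig:ljt} gives the focused sequent calculus for minimal first-order logic, with atoms compared modulo $\equiv$. There $\Xi$ declares individuals, $\Theta$ is a list of pure formulae, and $\alpha,\alpha'$ are atomic formulae. The calculus does not look inside the domains: it uses the \PTS\ only as a supply of terms and of equations between them.

\begin{figure}[ht]
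\[
\begin{array}{|c|}
\hline\\[-6pt]
\dfrac{\Xi\mid\Theta,\varphi\vdash\psi}{\Xi\mid\Theta\vdash\varphi\to\psi}\ {\to}\textsf R\qquad
\dfrac{\Xi,x:A\mid\Theta\vdash\varphi}{\Xi\mid\Theta\vdash\Pi x^A.\varphi}\ \Pi\textsf R\qquad
\dfrac{\varphi\in\Theta\quad\Xi\mid\Theta;\varphi\vdash\alpha}{\Xi\mid\Theta\vdash\alpha}\ \textsf{Select}\\[14pt]
\dfrac{\Xi\mid\Theta\vdash\varphi\quad\Xi\mid\Theta;\psi\vdash\alpha}{\Xi\mid\Theta;\varphi\to\psi\vdash\alpha}\ {\to}\textsf L\qquad
\dfrac{\Gamma_0,\Xi\vdash u:A\quad\Xi\mid\Theta;\varphi\sub ux\vdash\alpha}{\Xi\mid\Theta;\Pi x^A.\varphi\vdash\alpha}\ \Pi\textsf L\\[14pt]
\dfrac{\alpha'\equiv\alpha}{\Xi\mid\Theta;\alpha'\vdash\alpha}\ \textsf{axiom}\\[12pt]
\hline
\end{array}
\]
\caption{The first-order calculus $\LJT_{\equiv}$}\label{fig:ljt}
\end{figure}

\begin{thm}[Conservativity]\label{th:fo}
A pure formula $\varphi$ over $\Gamma_0,\Psi$ is inhabited in $\Gamma_0,\Psi$ if and only if $\emptyset\mid\emptyset\vdash\varphi$ is derivable in $\LJT_\equiv$.
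\end{thm}

Two difficulties stand between Theorem~\ref{th:res} and this statement. The terms that instantiate quantifiers may contain predicate variables and hypotheses. Also, going under a quantifier adds a witness, and this may increase the size of the normal form. We introduce one substitution for each difficulty. Let $\Gamma$ be a logical environment and $\Xi$ its list of individuals.

\medskip\noindent\textbf{Purification.}
Fix a domain $A_0$. We define a substitution $\pi$ from $\Gamma$ to $\Gamma_0,\Xi$ along the declarations. It fixes $\Gamma_0$ and the individuals, and it sends each predicate variable to the constant function $\lambda\vec y.A_0$. If $h:\varphi$ is a hypothesis, then $\pi\varphi$ is a series of products ending in a term that reduces to $A_0$, and $\pi h$ is the corresponding series of abstractions ending in $t_{A_0}$. By substitution, $\Gamma\vdash u:A$ implies $\Gamma_0,\Xi\vdash\pi u:A$ for every domain $A$.

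Let $\varphi^\circ$ be the pure formula obtained by applying $\pi$ to the arguments of the atoms of $\varphi$. Then $\varphi^\circ=\varphi$ if $\varphi$ is pure, and $(\varphi\sub ux)^\circ=\varphi^\circ\sub{\pi u}x$. If two atomic formulae are convertible, so are their purifications, by Proposition~\ref{prop:conv}(1).

\medskip\noindent\textbf{A measure.}
Let $O:\star$ be a new variable. Let $\varphi^O$ be $\varphi$ with every atomic formula replaced by $O$, and let $\varphi^-$ be $\varphi^O$ with the quantifiers over domains deleted. We define $\down_\varphi M$ of type $\varphi^-$ for $M$ of type $\varphi^O$, and $\up_\varphi M$ of type $\varphi^O$ for $M$ of type $\varphi^-$:
\[
\begin{array}{ll}
\down_\alpha M=M & \up_\alpha M=M\\[2pt]
\down_{\varphi\to\psi}M=\lambda k^{\varphi^-}.\down_\psi(M\,(\up_\varphi k))\qquad
& \up_{\varphi\to\psi}M=\lambda k^{\varphi^O}.\up_\psi(M\,(\down_\varphi k))\\[2pt]
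\down_{\Pi x^A.\varphi}M=\down_\varphi(M\,t_A)
& \up_{\Pi x^A.\varphi}M=\lambda x^A.\up_\varphi M .
\end{array}
\]
These operations depend only on $\varphi^O$, so they do not change when the individuals of $\varphi$ are instantiated.

Let $\Gamma^-$ consist of $\Gamma_0$, of $O:\star$, and of a declaration $h^-:\varphi^-$ for each hypothesis $h:\varphi$ of $\Gamma$. Let $\tau$ fix $\Gamma_0$ and send each predicate variable to $\lambda\vec y.O$, each individual $x:A$ to $t_A$, and each hypothesis $h:\varphi$ to $\up_\varphi h^-$. Since $\tau\varphi\equiv\varphi^O$, this is a well-typed substitution from $\Gamma$ to $\Gamma^-$. So if $\Gamma\vdash M:\varphi$, then $\down_\varphi(\tau M)$ is typable in $\Gamma^-$. We write $\mu(M,\varphi)$ for the size of its $\beta$-normal form.

\begin{proof}[Proof of Theorem~\ref{th:fo}]
A derivation in $\LJT_\equiv$ gives an inhabitant by reading the right rules as abstractions, the left rules as applications and the axiom as a conversion.

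For the converse we prove the following, by lexicographic induction on $\mu(M,\varphi)$ and the number of connectives of $\varphi$. Let $\Gamma$ be a logical environment with individuals $\Xi$, and let $\Theta^\circ$ list the purified types of its hypotheses. If $\varphi$ is a formula over $\Gamma$ and $\Gamma\vdash M:\varphi$, then $\Xi\mid\Theta^\circ\vdash\varphi^\circ$ is derivable.

\emph{Case $\varphi=\varphi_1\to\varphi_2$.} We have $\Gamma,h:\varphi_1\vdash M\,h:\varphi_2$, and $\down_\varphi(\tau M)=\lambda h^-.\down_{\varphi_2}(\tau(M\,h))$. So $\mu$ decreases. Apply the induction hypothesis and ${\to}\textsf R$.

\emph{Case $\varphi=\Pi x^A.\psi$.} We have $\Gamma,x:A\vdash M\,x:\psi$, and $\down_\varphi(\tau M)=\down_\psi(\tau(M\,x))$. So $\mu$ is unchanged and the formula is smaller. Apply the induction hypothesis and $\Pi\textsf R$.

\emph{Case $\varphi=P\,\vec w$.} Let $\sigma$ send each individual $x:A$ to $t_A$. Then $\Gamma$ is tame, and $\tau\sigma=\tau$. Theorem~\ref{th:res} gives a variable whose type ends in $P$, which must be a hypothesis $h:\psi$. It also gives arguments $N_1,\ldots,N_k$, one for each product along $\psi$. Those that correspond to quantifiers inhabit domains. Let $q_1,\ldots,q_m$ be the others. They inhabit formulae $\chi_1,\ldots,\chi_m$ over $\Gamma$, which are instances of the antecedents of $\psi$. Applying $\tau$ to the reduction of Theorem~\ref{th:res}, and unfolding $\up_\psi$, we get
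\[
\tau M\ \reds\ (\up_\psi h^-)\,(\tau N_1)\ldots(\tau N_k)\ \reds\
h^-\,(\down_{\chi_1}(\tau q_1))\ldots(\down_{\chi_m}(\tau q_m)).
\]
Hence $\mu(q_i,\chi_i)<\mu(M,\varphi)$, and the induction hypothesis gives $\Xi\mid\Theta^\circ\vdash\chi_i^\circ$ for each $i$.

Now select $\psi^\circ$ and follow its products. At a quantifier with argument $N_j$, apply $\Pi\textsf L$ with the term $\pi N_j$. At an implication, apply ${\to}\textsf L$ with the derivation just obtained. We arrive at $(P\,(\theta_k\vec v))^\circ$, where $P\,\vec v$ is the conclusion of $\psi$. Since $\theta_k\vec v\equiv\vec w$, the axiom closes the derivation.
\end{proof}

So \CoC, for all its strength, proves no more first-order formulae about an inhabited closed type than follow from the equations that hold by computation. In particular, every provable formula is true in the structure of \emph{open} terms modulo $\equiv$, under every interpretation of the predicate variables. The variables are the non-standard elements of this structure.

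\section{Coinduction and quotients}\label{sec:coind}

In this section the system is normalising and contains $\lambda P2$, and all terms are closed. We use the Church encodings of $\Bool$ and $\Nat$, with numerals $\bar n$, and the impredicative definitions of $\wedge$ and $\exists$.

Coinduction and quotients prove equations between \emph{different programs}. Reflection turns these into conversions, and conversion is decidable. To obtain a contradiction, fix a primitive recursive function $f$ with $f(0)=0$ and $f(1)=1$ such that the sets
\[
Z_i=\{n\mid f^k(n)=i\text{ for some }k\}\qquad(i=0,1)
\]
are recursively inseparable. For example, let $f$ be the transition function of a universal machine on codes $n\geq2$ of configurations, with accepting configurations sent to $0$ and rejecting ones to $1$. Let $\textsf{next}:\Nat\to\Nat$ represent $f$ in System $F$. Let $\textsf{out}:\Nat\to\Bool$ return $\false$ on $\bar1$ and $\true$ on all other numerals.

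\begin{lem}\label{lem:insep}
There are no $Q:\star$ and $c:\Nat\to Q$ such that $c\,\bar n=c\,\bar0$ is provable for all $n\in Z_0$, while $c\,\bar n\not\equiv c\,\bar0$ for all $n\in Z_1$.
\end{lem}
\begin{proof}
By Theorem~\ref{th:reflection}, the decidable set $\{n\mid c\,\bar n\equiv c\,\bar0\}$ would contain $Z_0$ and be disjoint from $Z_1$.
\end{proof}

For $Q:\star$, $h:Q\to\Bool$ and $t:Q\to Q$, define bisimilarity by
\[
x\approx_{h,t}y\ :=\ \exists R^{Q\to Q\to\star}.\
\bigl(\Pi u^Q.\Pi v^Q.R\,u\,v\to(h\,u=h\,v)\wedge R\,(t\,u)\,(t\,v)\bigr)\wedge R\,x\,y .
\]

\begin{lem}\label{lem:bisim}
Let $c:\Nat\to Q$ satisfy $h\,(c\,\bar n)\equiv\textsf{out}\,\bar n$ and $t\,(c\,\bar n)\equiv c\,(\textsf{next}\,\bar n)$ for all $n$. If $n\in Z_0$, then $c\,\bar n\approx_{h,t}c\,\bar0$ is provable.
\end{lem}
\begin{proof}
Let $n=n_0,n_1,\ldots,n_k=0$ be the orbit of $n$ under $f$. It avoids $1$, which is a fixed point of $f$. Take the finite relation
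\[
R\,u\,v\ :=\ \Pi X^{Q\to Q\to\star}.\,X\,(c\,\bar n_0)\,(c\,\bar0)\to\cdots\to X\,(c\,\bar n_k)\,(c\,\bar0)\to X\,u\,v .
\]
It relates each $c\,\bar n_i$ to $c\,\bar0$, by a projection. To see that it is a bisimulation, instantiate $X$ by $\lambda u.\lambda v.(h\,u=h\,v)\wedge R\,(t\,u)\,(t\,v)$. In each of the $k+1$ premisses both sides of the equation are convertible to $\true$, and the second conjunct is again one of the listed pairs.
\end{proof}

An \emph{encoding of streams} provides at least a type $Q:\star$, destructors $h:Q\to\Bool$ and $t:Q\to Q$, and a function $c:\Nat\to Q$ defined by corecursion from $\textsf{out}$ and $\textsf{next}$. We only require that the equations $h\,(c\,\bar n)=\textsf{out}\,\bar n$ and $t\,(c\,\bar n)=c\,(\textsf{next}\,\bar n)$ be provable for each $n$.

A \emph{quotient} of $\Nat$ by a relation $E$ provides at least a type $Q:\star$ and a function $c:\Nat\to Q$ with two properties. First, $\Pi x.\Pi y.E\,x\,y\to c\,x=c\,y$ is provable. Second, for each $g:\Nat\to\Bool$ such that $\Pi x.\Pi y.E\,x\,y\to g\,x=g\,y$ is provable, there is $\hat g:Q\to\Bool$ such that $\hat g\,(c\,\bar n)=g\,\bar n$ is provable for each $n$.

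\begin{thm}\label{th:coind}\hfill
\begin{enumerate}
\item For no encoding of streams is the coinduction principle $\Pi x^Q.\Pi y^Q.\,x\approx_{h,t}y\to x=y$ provable.
\item There is no quotient of $\Nat$ by the equivalence relation $\approx_{\textsf{out},\textsf{next}}$.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases we contradict Lemma~\ref{lem:insep}. By Theorem~\ref{th:reflection}, all the closed equations assumed above are conversions.

(1) For $n\in Z_0$, Lemma~\ref{lem:bisim} and coinduction prove $c\,\bar n=c\,\bar0$. For $n\in Z_1$, choose $k$ with $f^k(n)=1$. Then $h\,(t^k\,(c\,\bar n))\equiv\false$ and $h\,(t^k\,(c\,\bar0))\equiv\true$, so $c\,\bar n\not\equiv c\,\bar0$.

(2) For $n\in Z_0$, Lemma~\ref{lem:bisim}, applied to the identity on $\Nat$, proves that $\bar n$ is related to $\bar0$. Hence $c\,\bar n=c\,\bar0$ is provable. For $n\in Z_1$, choose $k$ as before and let $g=\lambda x.\textsf{out}\,(\textsf{next}^k\,x)$. Using the bisimulation $k+1$ times proves that $g$ respects the relation. Then $\hat g\,(c\,\bar n)\equiv\false$ and $\hat g\,(c\,\bar0)\equiv\true$.
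\end{proof}

\section{Adding extensionality}\label{sec:ext}

The axiom of function extensionality is neither rigid nor provable, so Theorem~\ref{th:induction} does not apply in its presence. This is a real issue: the encodings of~\cite{AFS18} derive induction from extensionality and strong sums. We show that, without the sums, extensionality is not enough. In this section the system is \CoC\ with $\beta$-conversion.

Let $\Ax$ be an environment that declares
\[
\begin{array}{lcl}
\Id&:&\Pi A^\star.A\to A\to\star\\
\textsf{refl}&:&\Pi A^\star.\Pi a^A.\Id\,A\,a\,a\\
J&:&\Pi A^\star.\Pi a^A.\Pi P^{\Pi b^A.\Id\,A\,a\,b\to\star}.\,
P\,a\,(\textsf{refl}\,A\,a)\to\Pi b^A.\Pi e^{\Id\,A\,a\,b}.P\,b\,e\\
\textsf{uip}&:&\Pi A^\star.\Pi a^A.\Pi b^A.\Pi e^{\Id\,A\,a\,b}.\Pi {e'}^{\Id\,A\,a\,b}.\Id\,(\Id\,A\,a\,b)\,e\,e'
\end{array}
\]
together with finitely many axioms of extensionality
\[
\Pi\vec z.\,\Pi f^{\Pi y^B.C}.\Pi g^{\Pi y^B.C}.\,
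(\Pi y^B.\Id\,C\,(f\,y)\,(g\,y))\to\Id\,(\Pi y^B.C)\,f\,g ,
\]
where $B$ may be a type or a kind. As $\Id$ is then logically equivalent to Leibniz equality, extensionality for the latter is covered too.

\begin{thm}\label{th:ext}
Let $N:\star$, $z:N$ and $S:N\to N$ be typed in $\Ax$. Suppose that there is a test for zero, that is, a term $T$ with
\[
\Ax,x:N,X:\star,a:X,b:X\vdash T:X,\qquad T\sub zx\equiv a,\qquad T\sub{S\,x}x\equiv b .
\]
Then $P\,x$ has no inhabitant in the environment
\[
\Ax,\ x:N,\ P:N\to\star,\ p_0:P\,z,\ p_1:\Pi y^N.P\,(S\,y).
\]
In particular, induction for $(N,z,S)$ is not derivable from $\Ax$.
\end{thm}

Every encoding with an iterator has such a test. Taking $S$ constant gives the corresponding result for Booleans.

\medskip\noindent\textbf{The target.}
We translate into Luo's calculus \ECC, which adds predicative universes and strong sums to \CoC; we write $\Prop$ for its impredicative sort. We use its $\omega$-set model~\cite{Luo91,Luo94}. In this model types denote $\omega$-sets, and products denote sets of realisable dependent functions. The sort $\Prop$ denotes the set of partial equivalence relations on $\mathbb N$, each realised by every number, and a proposition denotes the $\omega$-set of the classes of its relation.

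Interpret $\Id\,A\,a\,b$ by the relation $\{(0,0)\}$ if $a=b$, and by the empty relation otherwise. Then $\textsf{refl}$, $\textsf{uip}$ and every axiom of extensionality are realised by constant functions, and $J$ by the function that returns its fourth argument. The Church Booleans $\true$ and $\false$ have different denotations. Hence
\begin{equation}\label{eq:cons}
\text{$\Id\,\Bool\,\true\,\false$ is not provable in \ECC\ from these axioms.}
\end{equation}

\noindent\textbf{The translation.}
Recall that the terms of type $\Box$ in \CoC\ are exactly the typable \emph{kinds}, of the form $\Pi\vec y.\star$~\cite{Bar92}. We translate each type to a proposition equipped with a unary operation, and give products the pointwise operation. Let $\ty A=[A]$ if $A$ is a kind and $\ty A=\pi_1[A]$ otherwise, where
\[
\begin{array}{l}
[\star]=\Sigma X^{\Prop}.X\to X\qquad [x]=x\qquad [M\,N]=[M]\,[N]\qquad
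[\lambda x^A.M]=\lambda x^{\ty A}.[M]\\[4pt]
[\Pi x^A.B]=
\begin{cases}
\Pi x^{\ty A}.[B]&\text{if $B$ is a kind,}\\
\langle\,\Pi x^{\ty A}.\pi_1[B],\ \lambda f.\lambda x.\pi_2[B]\,(f\,x)\,\rangle&\text{otherwise.}
\end{cases}
\end{array}
\]
On typable terms, being a kind is invariant under substitution and reduction. So the translation commutes with substitution and preserves reduction. By confluence and subject reduction, it preserves conversion between typable terms. We have $\ty{\Pi x^A.B}\equiv\Pi x^{\ty A}.\ty B$ in both cases. An induction on derivations now shows that $\Gamma\vdash M:A$ implies $\ty\Gamma\vdash[M]:\ty A$ if $A\neq\Box$, and that kinds are translated to types of the first predicative universe.

The translated axioms follow from the axioms of the target. We replace $\Id$ by
\[
\lambda A.\lambda a.\lambda b.\langle\Id\,(\pi_1A)\,a\,b,\ \lambda e.e\rangle .
\]
We replace $\textsf{refl}$ and $\textsf{uip}$ by their instances at $\pi_1A$, and $J$ by its instance at $\pi_1A$ with the motive $\lambda b.\lambda e.\pi_1(P\,b\,e)$. Each axiom of extensionality is replaced by the one for $\Pi y^{\ty B}.\pi_1[C]$. From now on $[-]$ includes this replacement.

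\begin{proof}[Proof of Theorem~\ref{th:ext}]
Let $\Bool$ be the Church Booleans of the target. For $d\in\{\true,\false\}$ and $n:\ty N$, let $\textsf{obs}_d(n)$ be the result of substituting in $[T]$ as follows:
\[
x:=n,\qquad X:=\langle\Bool,\lambda u.d\rangle,\qquad a:=\true,\qquad b:=\false .
\]
The equations for $T$ give $\textsf{obs}_d([z])\equiv\true$ and $\textsf{obs}_d([S]\,n)\equiv\false$, for both values of $d$.

Let $m=\pi_2[N]\,[z]$, which has type $\ty N$. We claim that $\textsf{obs}_d(m)\equiv d$. The normal form of $T$ has type $X$, so it is an atom. Its head is $x$, for otherwise $T\sub zx$ and $T\sub{S\,x}x$ would have the same head. So we may assume that $T=x\,N_1\ldots N_k$. By generation there are types $T_0=N,T_1,\ldots,T_k\equiv X$ with
\[
T_{i-1}\equiv\Pi y^{A_i}.B_i\qquad\text{and}\qquad T_i=B_i\sub{N_i}y .
\]
All these types have sort $\star$, since $N$ does. Let $\theta$ be the above substitution with $n=m$. As the operation on a product is pointwise, an induction on $i$ gives
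\[
\theta[x\,N_1\ldots N_i]\ \equiv\ \theta(\pi_2[T_i])\,\bigl([z]\,(\theta[N_1])\ldots(\theta[N_i])\bigr).
\]
For $i=k$ the operation $\theta(\pi_2[T_k])$ is convertible to $\lambda u.d$, which proves the claim.

Now suppose that $P\,x$ has an inhabitant. Translate it, and substitute
\[
x:=m,\qquad
P:=\lambda n.\langle\Id\,\Bool\,(\textsf{obs}_{\true}(n))\,(\textsf{obs}_{\false}(n)),\ \lambda e.e\rangle .
\]
Both $p_0$ and $p_1$ can be instantiated using $\textsf{refl}$, by the first paragraph. By the claim, we obtain a proof of $\Id\,\Bool\,\true\,\false$, contradicting~\eqref{eq:cons}. Finally, an induction principle would give an inhabitant of $P\,x$ by ignoring the induction hypothesis.
\end{proof}

\section{Example: commutativity of addition}\label{sec:example}

Let $N$ be a closed type with a closed inhabitant, in any normalising \PTS, and let $+:N\to N\to N$ be closed. Suppose that
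\[
\Pi x^N.\Pi y^N.\ x+y=y+x
\]
is provable. By Theorem~\ref{th:reflection}, $x+y\equiv y+x$. Let $W$ be the normal form of $x+y$; for $\beta\eta$, take the normal form of its erasure. Exchanging $x$ and $y$ in $W$ gives the normal form of $y+x$, which is $W$ again. So neither variable occurs free in $W$, and $+$ is constant. Thus no encoding of the natural numbers, in \CoC\ or in any other normalising \PTS, has an addition that takes two inconvertible values and is provably commutative on the whole type.

The theorem also decides the equations that can be proved. For Church numerals, let $x+y$ be $\lambda X.\lambda z.\lambda s.\,x\,X\,(y\,X\,z\,s)\,s$. Then $x+\bar0$ has the $\beta$-normal form $\lambda X.\lambda z.\lambda s.\,x\,X\,z\,s$. Hence $\Pi x^{\Nat}.\,x+\bar0=x$ is provable in \CoC\ with $\beta\eta$-conversion, and is not provable with $\beta$-conversion.

None of this conflicts with the usual practice of restricting quantifiers by a predicate ``$x$ is a natural number''. The type of such a hypothesis mentions $x$, so it cannot be witnessed in $\Gamma_0$, and it is not rigid. Proof-search does need to select it.

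\section*{Conclusion and Further Work}
\addcontentsline{toc}{section}{Conclusion and Further Work}

Inductive types have to be added to the calculi of~\cite{LDM11}. They cannot be obtained by changing the encoding, by choosing another normalising \PTS, or by adding $\eta$. With their computation rules they cannot be obtained in any \PTS\ at all. The reason lies in the rule that selects a head variable: what the selected hypothesis proves depends on its type, never on its identity.

The same observation says what proof-search over encoded data can achieve. Universal equations are decided by conversion, existential ones are solved by unification, and first-order formulae are proved by a search that never selects an individual.

Our results have three limits. Normalisation cannot simply be dropped from Sections~\ref{sec:norm} to~\ref{sec:coind}, since with $\star:\star$ every type is inhabited; we do not know whether consistency is enough. Theorem~\ref{th:fo} covers implication and universal quantification, but not hypotheses built with Leibniz equality or with the impredicative connectives. Theorem~\ref{th:ext} is proved only for \CoC\ with $\beta$-conversion, and treats $J$ as an axiom without a conversion rule. A syntactic proof of that theorem, valid for all normalising systems, would need a form of head replacement that passes through the axiom of extensionality.

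\end{document}
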